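\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Exact Number of Edge-Disjoint Cliques\\ above the Tur\'an Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $r\ge3$, let $\phi_r(n,k)$ be the number of edge-disjoint copies of $K_r$ guaranteed in every $n$-vertex graph whose size exceeds the Tur\'an number of $K_r$ by $k$. Bai, He, Ma and Yan found $\phi_r(n,k)$ up to an error $o(k^2/n^2)$ when $k/n\to\infty$ and $k/n^2\to0$. We remove the error term and widen the range: for some constants $C_r,\delta_r>0$, we determine $\phi_r(n,k)$ exactly whenever $C_rn\le k\le\delta_rn^2$. The answer is an explicit integer optimization whose number of variables depends only on $r$, and it is sensitive to the residue of $n$ modulo $r-1$. For triangles we also treat linear excess. We find the best constant in Erd\H{o}s's problem on edge-disjoint triangles, and obtain $\phi_3(n,k)$ for all but boundedly many $k\le\delta_3n^2$. The proof shows that an extremal graph contains nearly all of a clique joined to a complete $(r-1)$-partite graph. We then decompose the clique into smaller cliques, prescribing how many of each order pass through each vertex.
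\end{abstract}

\section{Introduction}

Let $t_{r-1}(n)$ be the largest number of edges in a $K_r$-free graph on $n$ vertices, and let $\nu_r(G)$ be the size of a largest family of edge-disjoint copies of $K_r$ in $G$. The \emph{excess} of an $n$-vertex graph $G$ is $e(G)-t_{r-1}(n)$. How small can $\nu_r(G)$ be when the excess is $k$? For fixed $r\ge3$, put
\[
 \phi_r(n,k)=\min\{\nu_r(G):|V(G)|=n,\ e(G)=t_{r-1}(n)+k\}.
\]
Supergraphs of the Tur\'an graph show that $\phi_r(n,k)\le k$.

Erd\H{o}s~\cite{Erdos} asked whether $k-\phi_3(n,k)$ stays bounded when $k=O(n)$. Gy\H{o}ri~\cite{Gy88,Gy91,Gy92} showed that $k-\phi_r(n,k)=O_r(k^2/n^2)$ whenever $k=o(n^2)$. He also proved that, for large $n$, the equality $\phi_3(n,k)=k$ holds up to $k=2n-10$ if $n$ is odd and up to $k=3n/2-5$ if $n$ is even, and he found a linear range of equality for $r\ge4$. The general bound $\phi_r(n,k)\ge(2/r-o(1))k$ is due to Balogh and Wigal~\cite{BW}. Recently, Bai, He, Ma and Yan~\cite[Theorem~1.2]{BHMY} proved that if $k/n\to\infty$ and $k/n^2\to0$, written $n\ll k\ll n^2$, then
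\begin{equation}\label{eq:BHMY}
 \phi_r(n,k)=k-(A_r+o(1))\frac{k^2}{n^2}.
\end{equation}
Their constant is $A_r=(r-1)^2a_r$, where
\[
 a_j=\frac12\sum_{i=1}^{j-1}\frac1{i^2(i+1)^2}-\frac1{2j^2(j-1)}\qquad(j\ge2).
\]

We determine $\phi_r(n,k)$ exactly in a range containing that of~\eqref{eq:BHMY}. Throughout, $q=r-1$, $[q]=\{1,\ldots,q\}$, and $h\in[q]$ is defined by $h\equiv n\pmod q$. For integers $t\ge0$ and $q\le b_1\le\cdots\le b_q$ with $t+\sum_ib_i=n$, let $J(t,b)$ be the join of $K_t$ with the complete $q$-partite graph whose parts have sizes $b_i$. Its excess is
\begin{equation}\label{eq:kappa}
 \kappa=\kappa(t,b)=\frac{tn}q-\frac t2-\frac12\sum_i\Bigl(b_i-\frac nq\Bigr)^2+\eta,
 \qquad \eta=\frac{q-1}{2q}n^2-t_q(n)\in[0,q/8].
\end{equation}
For $c\in\mathbb Z_{\ge0}^r$, let $\Psi(c)$ be the maximum of $\sum_{I\subseteq[q]}N_I$ over nonnegative integers $N_I$ with
\begin{equation}\label{eq:program}
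 \sum_{I\ni i}(r-|I|)N_I\le c_i\quad(i\in[q]),\qquad \sum_I(r-|I|)N_I\le c_r.
\end{equation}
Writing $y_+=\max\{y,0\}$, define
\begin{equation}\label{eq:Phi}
 \Phi_r(n,k)=\min\left\{\Psi\Bigl(tb_1-m_1,\ldots,tb_q-m_q,\ \frac{t(n-h)}q-\Bigl\lfloor\frac mh\Bigr\rfloor\Bigr)+(k-\kappa+m)_+\right\},
\end{equation}
where the minimum runs over all $t,b$ and all integers $m_i\ge0$ with $m=\sum_im_i\le t$.

\begin{theorem}\label{thm:exact}
For every $r\ge3$ there are $C_r,\delta_r>0$ such that the following holds whenever $C_rn\le k\le\delta_rn^2$. If $n\not\equiv1\pmod{r-1}$, then
\[
 \phi_r(n,k)=\Phi_r(n,k).
\]
If $n\equiv1\pmod{r-1}$, then
\[
 \phi_r(n,k)=\min\{\Phi_r(n,k),\Phi'_r(n,k)\}\ge\Phi_r(n,k)-1,
\]
where $\Phi'_r$ is the variant of $\Phi_r$ defined in~\eqref{eq:Phi-prime}.
\end{theorem}

The number of variables in both $\Phi_r$ and $\Phi'_r$ depends only on $r$. Up to a bounded error, the program $\Psi$ can be eliminated. Let $x_i=1/[i(i+1)]+1/(rq)$ for $i\in[q]$, and let
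\[
 \Lambda=\Lambda(t,b)=a_rt^2-\Bigl(\frac12-\frac h{rq}\Bigr)t-\frac12\sum_i\Bigl(b_i-\frac nq+tx_i\Bigr)^2+\eta.
\]

\begin{corollary}\label{cor:explicit}
In the range of Theorem~\ref{thm:exact}, the number $k-\phi_r(n,k)$ differs by at most $r$ from
\[
 \max_{t,b:\ \kappa\le k+t}\left\{\Lambda(t,b)-\Bigl(\frac12-\frac1{rh}\Bigr)(\kappa-k)_+\right\}.
\]
\end{corollary}

For triangles we evaluate the programs in every residue class. Put $w=\binom t2+2tb_1+tb_2$ and
\[
 f(t,b,m)=\begin{cases}
 \lfloor(2w-t-3m-2\lfloor m/2\rfloor)/6\rfloor&\text{if $n$ is even},\\
 \lfloor(2w-5m)/6\rfloor-1&\text{if $n$ is odd, $m\in\{0,2\}$ and $3\mid w+m-1$},\\
 \lfloor(2w-5m)/6\rfloor&\text{otherwise}.
 \end{cases}
\]

\begin{theorem}\label{thm:triangles}
If $C_3n\le k\le\delta_3n^2$, then
\[
 \phi_3(n,k)=\min_{t,\,b,\ 0\le m\le t}\bigl\{f(t,b,m)+(k-\kappa+m)_+\bigr\}.
\]
\end{theorem}

Our last result concerns linear excess, where~\eqref{eq:BHMY} does not apply.

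\begin{theorem}\label{thm:linear}
For every integer $t\ge0$ there is a constant $D$ such that, for all sufficiently large $n$ and $\lfloor tn/2\rfloor\le k\le(t+1)n/2-D$,
\[
 k-\phi_3(n,k)=\begin{cases}
 \lceil(t-2)(2t+1)/18\rceil&\text{if $n$ is even},\\
 2\lceil t(t-3)/18\rceil&\text{if $n$ is odd}.
 \end{cases}
\]
\end{theorem}

The function $k-\phi_3(n,k)$ is nondecreasing in $k$. For fixed $\gamma>0$ and large $n$, its maximum over $k\le\gamma n$ is therefore the value above with $t=\lfloor2\gamma\rfloor$. This is the best constant in Erd\H{o}s's problem. Together, Theorems~\ref{thm:triangles} and~\ref{thm:linear} cover all but boundedly many $k\le\delta_3n^2$. We do not determine the remaining values, nor do we treat $k>\delta_rn^2$, or $k<C_rn$ when $r\ge4$.

The joins $J(t,b)$ appear for triangles in~\cite{Erdos,Gy92} and in general in~\cite{BHMY}. From~\cite{BHMY} we also take the weights $x_i$, the completed square~\eqref{eq:square}, and the idea of combining stability with a greedy extension of the edges inside the parts. That paper rounds a fractional packing by the Haxell--R\"odl theorem, which costs $o(k^2/n^2)$. We work with integer packings throughout and use the existence of designs~\cite{Keevash,GKLO}. The last constraint in~\eqref{eq:program} is the degree count behind the Johnson--Sch\"onheim bound~\cite{Schonheim}. An exceptional residue class also occurs for packings of complete graphs~\cite{CY}. For the related problem in which a larger clique is forbidden, see~\cite{GK,LZ,HM}.

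Asymptotic notation refers to $n\to\infty$ with $r$ fixed. We write $d_H(v,B)$ for the number of edges of $H$ from $v$ to $B$.

Section~\ref{sec:upper} contains the constructions. In Section~\ref{sec:lower} we complete the proofs of Theorem~\ref{thm:exact} and Corollary~\ref{cor:explicit}. The two theorems on triangles are proved in Section~\ref{sec:triangles}.

\section{The Upper Bounds in Theorems~\ref{thm:exact} and~\ref{thm:triangles}}\label{sec:upper}

The \emph{loss} of a graph $G$ is $\ell(G)=e(G)-t_q(n)-\nu_r(G)$. A new edge raises $\nu_r$ by zero or one, so it never lowers the loss. For the same reason, each $n$-vertex graph $H$ of excess $k'$ gives
\begin{equation}\label{eq:adjust}
 \phi_r(n,k)\le\nu_r(H)+(k-k')_+.
\end{equation}

We first examine~\eqref{eq:program}. For $I\subseteq[q]$, let $j_I=r-|I|$, and let $\chi_I\in\mathbb Z^r$ have entry $j_I$ on $I\cup\{r\}$ and zero elsewhere. A \emph{solution for $c$} is a nonnegative integer vector $N$ whose \emph{slack} $z=c-\sum_IN_I\chi_I$ is nonnegative. Its value is $|N|=\sum_IN_I$. The sets $I_j=\{j,\ldots,q\}$ with $1\le j\le r$ are \emph{standard}, and we abbreviate $N_{I_j},\chi_{I_j}$ to $N_j,\chi_j$. Define
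\[
 U(c)=\sum_{i=1}^q\frac{c_i}{i(i+1)}+\frac{c_r}r.
\]
The sum telescopes to give $U(\chi_j)=1$. Since $1/[i(i+1)]$ strictly decreases, $U(\chi_I)>1$ for nonstandard $I$. Every solution satisfies
\begin{equation}\label{eq:gap}
 U(c)-|N|=U(z)+\sum_I\bigl(U(\chi_I)-1\bigr)N_I,
\end{equation}
and hence $\Psi(c)\le U(c)$.

\begin{lemma}\label{lem:program}
\textup{(i)} If $c_1\le\cdots\le c_r$, some solution uses only standard variables and has $z_j<j$ for all $j$. Thus $\Psi(c)\ge U(c)-q$, and $\Psi(c)=\lfloor U(c)\rfloor$ when $r=3$.

\textup{(ii)} Suppose that $c_j-c_{j-1}\to\infty$ for $2\le j\le r$, and let $N$ be a solution with $|N|\ge U(c)-O(1)$. Then its slack and nonstandard variables are bounded, and $jN_j=c_j-c_{j-1}+O(1)$ for $j\ge2$. Without changing $|N|$ or decreasing $z_r$, we can arrange that $z_1+\cdots+z_q\le\binom q2$.
\end{lemma}

\begin{proof}
For (i), take $N_j=\lfloor(c_j-\sum_{i<j}iN_i)/j\rfloor$ for $j=1,\ldots,r$ in turn. Then $U(z)\le q$, and $U(z)\le5/6$ when $r=3$.

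The first assertions in (ii) follow from~\eqref{eq:gap}. If $z_j\ge j$ for some $j\le q$, lower $N_{j+1}$ by one and raise $N_j$ by one. The result is a solution of the same value with larger $z_r$. After boundedly many steps, $z_j<j$ for all $j\le q$.
\end{proof}

A solution with the properties in (ii) is called \emph{reduced}.

Let $J=J(t,b)$ have \emph{core} $S=V(K_t)$ and parts $B_1,\ldots,B_q$. For a spanning subgraph $H$ of $J$, define $c(H)$ by
\[
 c_i(H)=\sum_{v\in S}d_H(v,B_i)\quad(i\in[q]),\qquad c_r(H)=\sum_{v\in S}\lfloor d_H(v)/q\rfloor.
\]
Call $H$ \emph{divisible} if $q\mid d_H(v)$ for all $v\in S$. Given a $K_r$-packing in $H$, let $N_I$ count the cliques that meet exactly the parts indexed by $I$. Each such clique has $j_I$ core vertices. The covered edges thus form a divisible spanning subgraph $H'$ with $c(H')=\sum_IN_I\chi_I$, and so $\nu_r(H)\le\Psi(c(H))$.

For $h=1$ we retain more of this information. Let $\Psi'(H)$ be the largest value of a solution for $c(H)$ such that either $z_r\ge2r^2$, or $c(H)-z=c(H')$ for some divisible spanning subgraph $H'$ of $H$. Again $\nu_r(H)\le\Psi'(H)$. Define
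\begin{equation}\label{eq:Phi-prime}
 \Phi'_r(n,k)=\min\bigl\{\Psi'(J(t,b)-R)+(k-\kappa+|R|)_+\bigr\},
\end{equation}
where the minimum runs over all $t,b$ and all sets $R$ of at most $2r^2$ edges meeting the core. When $z_r<2r^2$, the graph $H'$ lacks only $O(1)$ edges of $J$ at the core. The extra condition on such a slack therefore says that it belongs to a finite list, which for large $t$ and $b_1$ depends only on the shape of $R$.

\begin{proof}[Proof of Theorem~\ref{thm:exact} (Upper Bound)]
Fix $t,b,m_1,\ldots,m_q$. Delete $m_i$ edges between $S$ and $B_i$ for each $i$, so that $\lfloor m/h\rfloor$ core vertices lose $h$ edges each and at most one other core vertex loses the rest. Every core vertex of $J$ has $\lfloor d(v)/q\rfloor=(n-h)/q$. This number drops by one after $h$ deletions, and not before. Hence the resulting graph $H$ has $c(H)$ equal to the vector in~\eqref{eq:Phi}, and~\eqref{eq:adjust} gives $\phi_r\le\Phi_r$. It also gives $\phi_r\le\Phi'_r$.
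\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangles} (Upper Bound)]
Take $m_1=m$ and $m_2=0$ above. Then $\lfloor U(c(H))\rfloor=f(t,b,m)$, except in the middle case of the definition of $f$. In that case, let $H$ be obtained by deleting $m$ edges from one core vertex to $B_1$. This graph is divisible, and $U(c(H))=(w-2m)/3=f+4/3$.

Suppose that $H$ has $f+1$ edge-disjoint triangles. The only nonstandard set has $U(\chi_{\{1\}})=5/3$, so~\eqref{eq:gap} forces $z=(0,2,0)$ or $z=(0,0,1)$. The uncovered degrees at core vertices are even and sum to $2z_3$. This excludes the first slack. With the second, exactly one core vertex meets uncovered edges, and none of them goes to a part, which is also impossible. Thus $\nu_3(H)\le f$, and we apply~\eqref{eq:adjust}.
\end{proof}

We record some identities for later use. If $\xi_1+\cdots+\xi_q=1$, then~\eqref{eq:kappa} gives
\begin{equation}\label{eq:square}
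 \kappa-t\sum_i\xi_ib_i=\frac{t^2}2\sum_i\xi_i^2-\frac t2+\eta-\frac12\sum_i\Bigl(b_i-\frac nq+t\xi_i\Bigr)^2.
\end{equation}
For $2\le u\le r$, let $x^{(u)}_i=1/[i(i+1)]+1/[u(u-1)]$ if $i<u$, and let $x_i^{(u)}=0$ otherwise. Then $x^{(r)}=x$, and
\begin{equation}\label{eq:weights}
 \sum_{i\ge j}x^{(u)}_i=\frac1j-\frac{j-1}{u(u-1)}\quad(1\le j\le u),\qquad
 \frac12\sum_i\bigl(x^{(u)}_i\bigr)^2-\frac1{u(u-1)}=a_u.
\end{equation}
Note that $0=a_2<a_3<\cdots<a_r$. Since $U(c(J))=t\sum_ix_ib_i+t(t-h)/(rq)$, we obtain
\begin{equation}\label{eq:Lambda}
 \ell(J)\ge\kappa-U(c(J))=\Lambda(t,b).
\end{equation}
For $n\ll k\ll n^2$, the choice $t=\lfloor qk/n\rfloor$ and $b_i=n/q-tx_i+O(1)$ has $\kappa\le k$. Therefore
\begin{equation}\label{eq:benchmark}
 k-\phi_r(n,k)\ge a_r\lfloor qk/n\rfloor^2-\Bigl(\frac12-\frac h{rq}\Bigr)\lfloor qk/n\rfloor-O(1).
\end{equation}

\section{Proof of Theorem~\ref{thm:exact} (Lower Bound)}\label{sec:lower}

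If no constants $C_r,\delta_r$ worked in Theorem~\ref{thm:exact}, Corollary~\ref{cor:explicit} and Theorem~\ref{thm:triangles}, there would be a sequence of counterexamples with $n\ll k\ll n^2$. It suffices to prove the conclusions for large $n$ along any such sequence. Let $G$ have excess $k$ and $\nu_r(G)=\phi_r(n,k)\le k$.

We compare $G$ with a join $J(t,b)$ and reduce the packing problem to its core. We then locate $t$ and $b$, and show that $G$ lacks only $o(t)$ edges of the join. Finally, we turn an optimal solution of~\eqref{eq:program} into a packing.

\subsection{Comparing with a join}\label{sec:compare}

This subsection uses only $1\le k=o(n^2)$. By F\"uredi's stability theorem~\cite[Corollary~2]{Furedi}, a $K_r$-free graph with $n$ vertices and $t_q(n)-p$ edges differs in at most $3p$ pairs from a complete $q$-partite graph. Apply this to the edges left by a maximum packing of $G$. It follows that $G$ differs in at most $2r^2k$ pairs from a complete $q$-partite graph, whose parts $V_i$ must have sizes $n/q+o(n)$.

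Let $\varepsilon=1/(30r^2)$, and let $Z$ be the set of vertices in at least $\varepsilon n/2$ of these pairs. Then $|Z|\le s$, where $s=\lceil8r^2k/(\varepsilon n)\rceil=o(n)$. Put $W_i=V_i\setminus Z$ and $\omega=\min_i|W_i|$. Let $S$ consist of the vertices of $Z$ with at least $\omega-8s$ neighbors in every $W_i$, and let $X=Z\setminus S$. Add each vertex of $X$ to a set $W_i$ in which it has the fewest neighbors. Call the enlarged sets $B_i$, numbered in nondecreasing order of size.

Let $J=J(t,b)$ be the join with core $S$ and these parts, and put
\[
 R=E(J)\setminus E(G),\qquad F=E(G)\setminus E(J).
\]
Then $\kappa-|R|\le k$ and $|F|=o(n^2)$. Each vertex outside $X$ meets at most $\varepsilon n$ edges of $F$.

A \emph{scheme} in a spanning subgraph $H$ of $J$ is a multiset of pairs $(Q,I)$, where $Q$ is a clique of $H[S]$, $I\subseteq[q]$, and $|Q|+|I|=r$. We require that the cliques be edge-disjoint and that, for all $v\in S$ and $i\in[q]$, at most $d_H(v,B_i)$ pairs have $v\in Q$ and $i\in I$. We call $I$ the \emph{label} of $Q$. Pairs with $|Q|=1$ are \emph{singletons}, and only these can repeat.

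A set $R'\subseteq R$ is \emph{sparse} if $d_{R'}(v,B_i)\le\varepsilon d_R(v,B_i)+s$ for every vertex $v$ and every $i$.

\begin{lemma}\label{lem:extend}
If $R'$ is sparse and $J-R'$ has a scheme of size $M$, then $\ell(G)\le\kappa-|R'|-M$.
\end{lemma}

\begin{proof}
The graph $G'=J-R'+F$ contains $G$, so it suffices to show that $\nu_r(G')\ge M+|F|$. In $G'$, each vertex misses at most $\varepsilon n$ vertices of any part not containing it. If $v\in X\cap B_j$ and $d=d_G(v,W_j)$, then $d<\omega-8s$. For $i\ne j$ we have $d_R(v,B_i)\le b_i-d$, and hence
\begin{equation}\label{eq:room}
 d_{G'}(v,B_i)\ge b_i-\tfrac12(b_i-d)-s\ge d+3s\ge d_F(v)+2s.
\end{equation}

Give each edge of $F$ in $B_j$ the label $[q]\setminus\{j\}$. We extend these edges and the cliques of the scheme by adding one vertex from each part in the label. There are three stages.
\begin{enumerate}
\item Extend the cliques of the scheme of order at least two, and the edges of $F$ with both or neither of their ends in $X$. No vertex of $X$ is added, and no vertex is added more than $\varepsilon n$ times.
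\item For each $v\in S$ in turn, extend all singletons at $v$.
\item For each $v\in X$ in turn, extend the remaining edges of $F$ at $v$, adding no vertex of $X$.
\end{enumerate}
Call a pair \emph{blocked} if it is a nonedge or is already used. A vertex outside $Z$ lies in at most $2\varepsilon n+s\le3\varepsilon n$ of our cliques, each with at most two vertices in any part. It therefore forms at most $7\varepsilon n$ blocked pairs with any other part. The same bound holds for a vertex of $Z$ until its own turn.

Stage 1 makes $o(n^2)$ choices, so only $o(n)$ vertices reach their limit. At each choice at most $7q\varepsilon n+o(n)<b_i$ vertices are excluded. This stage can thus be completed greedily.

In stages 2 and 3, fix $v$ and treat the required parts $B_i$ one at a time. The partial cliques at $v$ share only $v$. Let $Y$ be the set of permitted vertices of $B_i$ whose pair with $v$ is not blocked. Then $|Y|\ge b_i-7\varepsilon n-s\ge n/(2q)$. There are at most $|Y|$ partial cliques. In stage 2 this follows from the definition of a scheme. In stage 3 it follows from~\eqref{eq:room}: stage 1 used one edge from $v$ to $B_i$ for each edge of $F$ it extended at $v$, stage 2 used at most $s$, and $|X|\le s$.

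A partial clique is incompatible with at most $7q\varepsilon n\le|Y|/2$ vertices of $Y$, and a vertex of $Y$ is incompatible with at most $|Y|/2$ partial cliques. So any nonempty set of partial cliques has at least $|Y|/2$ vertices compatible with one of its members, and any set of more than $|Y|/2$ has all of $Y$. Hall's theorem assigns distinct compatible vertices to the partial cliques.
\end{proof}

Large sparse sets exist. Given an integer $g\ge1/\varepsilon$, split the edges of $R$ from each vertex to each class $P\in\{S,B_1,\ldots,B_q\}$ into as few groups of size at most $g$ as possible. Let $R_g$ be a maximal set with at most one edge in each group. Every edge belongs to two groups, so
\begin{equation}\label{eq:thin}
 |R_g|\ge|R|/(2g),\qquad d_{R_g}(v,P)\le\lceil d_R(v,P)/g\rceil.
\end{equation}

\begin{claim}\label{clm:rough}
We have $b_i=n/q+O(s)$, $tn/q\le k+O(s^2)$, and $\ell(G)\le t^2/2+\eta$. Each core vertex meets $O(s)$ edges of $R$.
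\end{claim}

\begin{proof}
Take $g=1/\varepsilon$. Each core vertex has at least $\omega-8s\ge b_1-9s$ neighbors in every part, so $J-R_g$ has a scheme of $t(b_1-9s)$ singletons. Lemma~\ref{lem:extend} and~\eqref{eq:square} with $\xi=(1,0,\ldots,0)$ give
\[
 0\le\ell(G)\le O(s^2)-|R_g|-\frac12\sum_i\Bigl(b_i-\frac nq+t\xi_i\Bigr)^2.
\]
Thus $|R|=O(s^2)$ and $b_i=n/q+O(s)$. The bound on core vertices follows, and the bound on $t$ follows from~\eqref{eq:kappa} and $\kappa\le k+|R|$. Taking $R'=\varnothing$ and $tb_1$ singletons gives $\ell(G)\le t^2/2+\eta$.
\end{proof}

\subsection{Locating the part sizes}

We use the following theorem of Keevash~\cite{Keevash}, in the form given by Glock, K\"uhn, Lo and Osthus~\cite[Theorem~1.1]{GKLO}.

\begin{lemma}\label{lem:typical}
For $j\ge3$ and $0<p\le1$ there are $\zeta>0$ and $a\in\mathbb N$ such that the following holds for large $t$. Let $K$ be a graph on $t$ vertices in which every set $A$ of at most $a$ vertices has $(1\pm\zeta)p^{|A|}t$ common neighbors. If $j-1$ divides every degree and $\binom j2$ divides $e(K)$, then $K$ has a $K_j$-decomposition.
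\end{lemma}

We need to prescribe the number of cliques of each order at each vertex.

\begin{lemma}\label{lem:design}
Let $p_2,\ldots,p_r>0$ have sum one. There is $\beta_0>0$ such that the following holds for large $t$. Let $K$ have $t$ vertices and minimum degree at least $(1-\beta_0)t$. Suppose that integers $n_j(v)$ satisfy
\[
 |(j-1)n_j(v)-p_jt|\le\beta_0t,\qquad\sum_{j=2}^r(j-1)n_j(v)=d_K(v),\qquad j\mid\sum_vn_j(v).
\]
Then $K$ decomposes into cliques of orders $2,\ldots,r$, with exactly $n_j(v)$ of order $j$ containing $v$.
\end{lemma}

\begin{proof}
Color the edges independently, using color $j$ with probability $p_j$. By Chernoff's bound, we may assume the following for every bounded set of vertices with a color prescribed at each. The number of vertices joined to the set in these colors is $t$ times the product of the corresponding probabilities, up to $O(\beta_0t)$.

For each $j<r$, we change the degree of every $v$ in color $j$ to $(j-1)n_j(v)$ by exchanging colors $j$ and $r$. Each vertex needs $O(\beta_0t)$ unit corrections. Their total number is even, since $j(j-1)$ divides the sum of the target degrees. Pair them up. For a pair at $u$ and $v$, exchange the two colors along an alternating path from $u$ to $v$ with the appropriate first color. The path has length two if the corrections have opposite signs and length three otherwise. If $u=v$, it is a triangle.

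We choose internal vertices that have so far served fewer than $\sqrt{\beta_0}t$ times. This excludes $O(\sqrt{\beta_0}t)$ vertices and ensures that only $O(\sqrt{\beta_0}t)$ edges change color at any vertex. For small $\beta_0$, the common neighborhood estimates therefore supply every path.

At the end, color $r$ also has the required degrees. Each color class $j\ge3$ satisfies the hypotheses of Lemma~\ref{lem:typical} with $p=p_j$, and color $2$ is a union of single edges.
\end{proof}

From now on in this section, $n\ll k\ll n^2$.

\begin{claim}\label{clm:sizes}
We have $t=(1+o(1))qk/n$ and $b_i=n/q-tx_i+o(t)$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:rough} and~\eqref{eq:benchmark}, $s=O(t)$ and $t\le(1+o(1))qk/n$. We may pass to a subsequence on which $(j-1)(b_j-b_{j-1})/t$ has a limit $\pi_j$ for $2\le j\le q$. Put $\pi_r=1$, and let $u$ be the least index with $\pi_2+\cdots+\pi_u\ge1$. Set $p_j=\pi_j$ for $j<u$ and $p_j=0$ for $j>u$, and choose $p_u$ so that $\sum_jp_j=1$. Then $0\le p_j\le\pi_j$ for all $j$.

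Fix $\alpha>0$, and choose positive rationals $p_j'$ with sum one and $|p_j'-p_j|\le\alpha$. Choose $t'\le t$ with $t-t'$ bounded such that each $n_j=p'_j(t'-1)/(j-1)$ is a multiple of $j$. Apply Lemma~\ref{lem:design} to a copy of $K_{t'}$ in the core, and give each clique of order $j$ the label $I_j$. Since $n_j\le b_j-b_{j-1}+\alpha t+o(t)$ for $j\le q$, we may add $b_1-\lceil r\alpha t\rceil$ singletons at every core vertex. Letting $\alpha\to0$, we obtain a scheme in $J$ of size
\[
 tb_1+t^2\sum_{j=2}^r\frac{p_j}{j(j-1)}-o(t^2)=t\sum_ix_i^{(u)}b_i+\frac{t^2}{u(u-1)}-o(t^2).
\]
The equality is summation by parts using~\eqref{eq:weights}. Lemma~\ref{lem:extend} and~\eqref{eq:square} now give
\[
 \ell(G)\le a_ut^2-\frac12\sum_i\Bigl(b_i-\frac nq+tx_i^{(u)}\Bigr)^2+o(t^2).
\]
Comparison with~\eqref{eq:benchmark} forces $u=r$ and proves both assertions.
\end{proof}

\subsection{Bounding the number of missing edges}

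Let $p_j=2/[j(j+1)]$ for $2\le j\le q$, and let $p_r=2/r$. These numbers sum to one, and $p_j=(j-1)(x_{j-1}-x_j)$ if we set $x_r=0$. Fix $\beta>0$ much smaller than the $p_j$ and the corresponding $\beta_0$. A spanning subgraph $H$ of $J$ is \emph{dense} if every core vertex has degree at least $n-\beta t-O(1)$. By Claim~\ref{clm:sizes}, such a graph has $c_j(H)-c_{j-1}(H)=\Theta(t^2)$ for $2\le j\le r$.

The next lemma turns a solution into a scheme, provided that the uncovered edges can be placed.

\begin{lemma}\label{lem:realize}
Let $H$ be dense, and let $N$ be a solution for $c(H)$ with bounded nonstandard variables and slack $z$. Put $E=z_1+\cdots+z_q$, and mark $z_r$ distinct core vertices. For $v\in S$, let $\lambda_v$ be the least nonnegative residue of $d_H(v)$ modulo $q$, increased by $q$ if $v$ is marked. Then $\sum_v\lambda_v\equiv E\pmod2$.

Suppose that $\sum_v\lambda_v\ge E$, and that $H[S]$ has a subgraph $L$ with $d_L(v)\le\lambda_v$ for all $v$, whose \emph{deficiency} $\sum_v(\lambda_v-d_L(v))$ is at most $E+1$. Then $H$ has a scheme of size $|N|$.
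\end{lemma}

\begin{proof}
We have
\[
 \sum_{v\in S}d_H(v)=2e(H[S])+E+\sum_Ij_I(r-j_I)N_I,\qquad
 \sum_{v\in S}(d_H(v)-\lambda_v)=q\sum_Ij_IN_I.
\]
Subtracting proves the congruence, since each $j_I(j_I-1)$ is even.

The deficiency therefore has the parity of $E$, and deleting edges of $L$ makes it exactly $E$. Now add to $L$ exactly $z_i$ edges of $H$ between $S$ and $B_i$ for each $i$, so that every core vertex has degree $\lambda_v$. The graph $H'=H-L$ is dense and divisible, and $c(H')=\sum_IN_I\chi_I$.

Choose vertex-disjoint cliques in $H'[S]$, taking $N_I$ of order $j_I$ with label $I$ for each nonstandard $I$. Let $K$ be the core graph left after removing their edges. For $v\in S$ and $i\le q$, let $d_i(v)$ be $d_{H'}(v,B_i)$ minus the number of chosen cliques at $v$ whose label contains $i$. Let $d_r(v)$ be $d_{H'}(v)/q$ minus the number of chosen cliques at $v$. Then $\sum_vd_i(v)=\sum_{j\le i}jN_j$ for all $i\le r$.

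Set $n_1(v)=d_1(v)$ and $n_j(v)=d_j(v)-d_{j-1}(v)$ for $j\ge2$. We obtain
\[
 \sum_vn_j(v)=jN_j,\qquad\sum_{j=2}^r(j-1)n_j(v)=qd_r(v)-\sum_{i=1}^qd_i(v)=d_K(v).
\]
Claim~\ref{clm:sizes} gives $(j-1)n_j(v)=p_jt+O(\beta t)$ for $j\ge2$, so Lemma~\ref{lem:design} applies to $K$. Label its cliques of order $j$ by $I_j$, and add $n_1(v)$ singletons at each $v$. As $\sum_{j\le i}n_j(v)=d_i(v)$, these and the chosen cliques form a scheme of size $|N|$.
\end{proof}

A missing edge reduces the loss by a positive constant on average. Unbalancing the parts lowers the excess much more cheaply, so an extremal graph has few missing edges.

\begin{claim}\label{clm:few}
We have $\ell(G)\le\Lambda(t,b)+O(1)$ and $|R|=o(t)$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:rough} and~\eqref{eq:thin}, the graph $H=J-R_g$ is dense for a large constant $g$. Deleting an edge lowers $U(c(\cdot))$ by at most $\max\{1/2+1/r,\,2/r\}\le5/6$. Hence $U(c(H))\ge U(c(J))-5|R_g|/6$.

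We make $H$ divisible. Remove a maximal subgraph of $H[S]$ whose degree at each $v$ is at most the residue of $d_H(v)$ modulo $q$. Let $Y$ be the set of vertices where this bound is not attained. Every pair in $Y$ was removed or belongs to $R_g$, so $\binom{|Y|}2\le q|Y|+|R_g|$. Removing fewer than $q$ edges from each vertex of $Y$ to $B_1$ gives a dense divisible graph $H_1$ with
\[
 U(c(H_1))\ge U(c(H))-O\bigl(\sqrt{|R_g|}+1\bigr).
\]

Take a reduced optimal solution for $c(H_1)$ and lower $N_r$ by one, so that $r\le z_r=O(1)$. Mark the vertices of a clique of order $z_r$ in $H_1[S]$. This clique has a spanning subgraph that is $q$-regular except possibly for one vertex of degree $q-1$. Lemma~\ref{lem:realize} gives a scheme of size $U(c(H_1))-O(1)$. By Lemma~\ref{lem:extend}, \eqref{eq:Lambda} and~\eqref{eq:thin},
\begin{equation}\label{eq:cost}
 \ell(G)\le\Lambda(t,b)-\frac{|R|}{14g}+O(1).
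\end{equation}
Together with~\eqref{eq:benchmark} and Claim~\ref{clm:sizes}, this implies $|R|=o(t^2)$.

Now move $p=\lceil|R|/(b_q-b_1)\rceil$ vertices of $J$ from $B_1$ to $B_q$, obtaining $J(t,b')$. Here $p=O(|R|/t+1)=o(t)$. The number of edges drops by $p(b_q-b_1+p)\ge|R|$, so the new excess is at most $k$. By the extremality of $G$, \eqref{eq:Lambda} and Claim~\ref{clm:sizes},
\[
 \ell(G)\ge\Lambda(t,b')\ge\Lambda(t,b)-o(pt)\ge\Lambda(t,b)-o(|R|+t).
\]
Comparing with~\eqref{eq:cost} gives $|R|=o(t)$.
\end{proof}

\subsection{Placing the uncovered edges}\label{sec:leave}

By Claim~\ref{clm:few}, the whole set $R$ is sparse. Let $R_S$ consist of its edges that meet $S$, and put $H=J-R_S$. The graphs $H$ and $J-R$ have the same schemes. If $M$ is the largest size of such a scheme, Lemma~\ref{lem:extend} gives
\begin{equation}\label{eq:final}
 \phi_r(n,k)\ge M+k-\kappa+|R|,\qquad k-\kappa+|R|\ge0.
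\end{equation}

Let $\mu_v=d_R(v)$ for $v\in S$, let $m=\sum_{v\in S}\mu_v=o(t)$, and let $m_0$ count the edges of $R$ inside $S$. Define $\bar c$ by $\bar c_i=c_i(H)$ for $i\le q$ and $\bar c_r=t(n-h)/q-\lfloor m/h\rfloor$. Each unit drop in $\lfloor d(v)/q\rfloor$ takes at least $h$ deletions at $v$, so $\bar c_r\le c_r(H)$.

Let $c^*=\bar c-(2m_0,0,\ldots,0)$. This is one of the vectors in~\eqref{eq:Phi}, with total $m$. An optimal solution for $c^*$ has $N_2\ge m_0$ by Lemma~\ref{lem:program}(ii). Since $2\chi_1-\chi_2=(2,0,\ldots,0)$, lowering $N_2$ by $m_0$ and raising $N_1$ by $2m_0$ gives a solution for $\bar c$. Also $m=|R_S|+m_0$. Thus
\begin{equation}\label{eq:convert}
 \Psi(\bar c)\ge\Psi(c^*)+m_0,\qquad k-\kappa+|R|+m_0\ge(k-\kappa+m)_+.
\end{equation}

\begin{claim}\label{clm:leave}
Let $N$ be a solution for $c(H)$ with bounded nonstandard variables, $z_1+\cdots+z_q\le\binom q2$, and $c_r(H)-\bar c_r\le z_r=o(t)$. If $h\ge2$, or $m>2r^2$, or $z_r\ge r$, then $M\ge|N|$.
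\end{claim}

\begin{proof}
Mark $z_r$ vertices with $\mu_v=0$, define $\lambda_v$ as in Lemma~\ref{lem:realize}, and let $P=\{v\in S:\lambda_v>0\}$. If $h\ge2$, then $|P|=t-o(t)$. If $h=1$, then
\begin{equation}\label{eq:marks}
 z_r\ge\sum_v\bigl(\mu_v-\lceil\mu_v/q\rceil\bigr),\qquad
 |P|\ge\sum_v\bigl(\mu_v-\lfloor\mu_v/q\rfloor\bigr)\ge m/2.
\end{equation}
Under each of the three hypotheses, $\sum_v\lambda_v\ge rq\ge E$. It remains to find $L$ with deficiency at most one.

Call $v$ \emph{heavy} if $h=1$ and $\mu_v>q$, and \emph{saturated} if $d_L(v)=\lambda_v$. A heavy vertex contributes at least $q-1\ge\lambda_v$ to the first sum in~\eqref{eq:marks}. We can therefore saturate the heavy vertices by joining them to disjoint sets of marked vertices. Among all $L\subseteq H[S]$ that obey the degree bounds and saturate the heavy vertices, take one with the most edges.

Suppose that its deficiency is at least two. Choose unsaturated vertices $u,v$, allowing $u=v$ if $\lambda_u-d_L(u)\ge2$. Let $D_u$ be the set of core vertices not adjacent to $u$ in $H-L$, including $u$ itself, and define $D_v$ likewise. Every core vertex $x\notin D_u$ is saturated, since otherwise we could add $ux$. All its neighbors in $L$ lie in $D_v$, since otherwise we could replace an edge $xy$ by the two edges $ux$ and $vy$. Consequently,
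\[
 |P|\le|D_u|+|D_v|\max_x\lambda_x.
\]
For $h\ge2$ the right side is $o(t)$, a contradiction.

For $h=1$ we have $\max_x\lambda_x\le q$. As $u$ is not heavy, $|D_u|\le\mu_u+\lambda_u\le q$, and similarly $|D_v|\le q$. Hence $|P|\le rq$, so $m\le2r^2$ and our hypothesis is $z_r\ge r$. Choose a marked vertex $x\notin D_u$. Its $q$ neighbors in $L$ make up all of $D_v$. In particular $xv\in L$, so $x\in D_v$, and $x$ is its own neighbor. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} (Lower Bound)]
Take a reduced optimal solution for $\bar c$ and regard it as a solution for $c(H)$. If $h\ge2$ or $m>2r^2$, Claim~\ref{clm:leave} gives $M\ge\Psi(\bar c)$. Then~\eqref{eq:final} and~\eqref{eq:convert} yield $\phi_r\ge\Phi_r$. In every case we may lower $N_r$ by one to ensure $z_r\ge r$. Thus $M\ge\Psi(\bar c)-1$, and
\begin{equation}\label{eq:within-one}
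 \phi_r(n,k)\ge\Psi(c^*)-1+(k-\kappa+m)_+\ge\Phi_r(n,k)-1.
\end{equation}

Finally, suppose that $h=1$ and $m\le2r^2$. Let $N$ attain $\Psi'(H)$. Lowering the variable $N_r$ by $2r$ in an optimal solution for $c(H)$ shows that $\Psi'(H)\ge U(c(H))-O(1)$. So Lemma~\ref{lem:program}(ii) applies to $N$. If $z_r\ge2r^2$, make $N$ reduced and apply Claim~\ref{clm:leave}, noting that $c_r(H)-\bar c_r\le m\le z_r$. Otherwise $N$ has zero slack for a dense divisible graph $H'\subseteq H$, and Lemma~\ref{lem:realize} applies to $H'$ with $L$ empty. Either way, $M\ge\Psi'(H)$. Since $|R_S|\le2r^2$, inequality~\eqref{eq:final} gives $\phi_r\ge\Phi'_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Put $\sigma=1/2-1/(rh)$. For any $t,b$ with $\kappa\le k+t$, take $m_1=(\kappa-k)_+$ and all other $m_i=0$ in~\eqref{eq:Phi}. The bound $\Psi\le U$ and~\eqref{eq:Lambda} give $k-\phi_r\ge\Lambda-\sigma(\kappa-k)_+-1/r$.

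Conversely, the join associated with $G$ has $\kappa\le k+|R|\le k+t$ and $U(c^*)\ge\kappa-\Lambda-(1-\sigma)m$. By~\eqref{eq:within-one} and Lemma~\ref{lem:program}(i),
\[
 k-\phi_r\le\Lambda+r-\sigma m-(\kappa-k-m)_+\le\Lambda+r-\sigma(\kappa-k)_+.\qedhere
\]
\end{proof}

\begin{remark}
Claims~\ref{clm:rough} and~\ref{clm:few}, together with~\eqref{eq:benchmark}, show that the error in~\eqref{eq:BHMY} is $O(k/n+k^3/n^4)$. Suppose further that $k=o(n^{3/2})$ and that the fractional part of $qk/n$ stays bounded away from one. Then the core has at most $\lfloor qk/n\rfloor$ vertices, so~\eqref{eq:benchmark} is sharp:
\[
 k-\phi_r(n,k)=a_r\lfloor qk/n\rfloor^2-\Bigl(\frac12-\frac h{rq}\Bigr)\lfloor qk/n\rfloor+O(1).
\]
The next term in~\eqref{eq:BHMY} thus depends on both this fractional part and the residue of $n$.
\end{remark}

\section{Proofs of Theorems~\ref{thm:triangles} and~\ref{thm:linear}}\label{sec:triangles}

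Let $r=3$. For Theorem~\ref{thm:triangles}, we identify the only cases in which the uncovered edges may fail to fit. For Theorem~\ref{thm:linear}, the core is bounded, and we replace Lemma~\ref{lem:design} by a construction valid for every order.

\subsection{Finding the exceptional cases}

\begin{proof}[Proof of Theorem~\ref{thm:triangles} (Lower Bound)]
We keep the notation of Section~\ref{sec:leave}. Write $c^*_2=tb_2-m_2$, and let $f_0$ be the number inside the outer floor in the definition of $f(t,b,m)$. Then $U(c^*)=f_0+m_2/3$, and Lemma~\ref{lem:program}(i) gives $\Psi(\bar c)=\lfloor U(c^*)\rfloor+m_0\ge f+m_0$. By~\eqref{eq:final} and~\eqref{eq:convert}, it suffices to prove $M\ge f+m_0$. For even $n$ we already know that $M\ge\Psi(\bar c)$.

Let $n$ be odd. Take the solution for $\bar c$ from Lemma~\ref{lem:program}(i), with slack $\bar z$. As a solution for $c(H)$ it has $z_1=0$, $z_2=\bar z_2\le1$, and $z_3=\bar z_3+\sum_v\lfloor\mu_v/2\rfloor$. Mark $z_3$ vertices with $\mu_v=0$. In Lemma~\ref{lem:realize}, we have $\lambda_v=2$ at marked vertices, $\lambda_v=1$ on the set $O$ of vertices with odd $\mu_v$, and $\lambda_v=0$ elsewhere. Also $z_2\equiv|O|\pmod2$.

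Suppose that $O\ne\varnothing$. Join each $v\in O$ with $\mu_v\ge3$ to its own marked vertex, and let that vertex replace $v$ in $O$. Now $H[O]$ is a complete graph minus a matching. If $H[O]$ has a matching that misses at most one vertex, add it to $L$. Use the remaining marked vertices to subdivide a matching edge or to form a path starting at the missed vertex. The deficiency is then at most one. If there is no such matching, $O$ consists of two nonadjacent vertices, and we connect them by a path through all marked vertices. This fails only if $z_3=0$, in which case $m=2$ and $\bar z=0$.

Suppose that $O=\varnothing$, so $z_2=0$. If $z_3=0$, take $L$ empty. If $z_3\ge3$, take a cycle on the marked vertices. If $z_3=2$, lower $N_2$ by one and raise $N_3$ by one. The slack becomes $(0,2,1)$, and Lemma~\ref{lem:realize} applies with one marked vertex and $L$ empty. The remaining case is $z_3=\bar z_3+m/2=1$.

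Thus $M\ge\Psi(\bar c)$ unless $m=0$ and $\bar z=(0,0,1)$, or $m=2$ and $\bar z=0$. In these two cases $U(c^*)$ has fractional part $1/3$ or $0$, respectively, and we still have $M\ge\lfloor U(c^*)\rfloor-1+m_0$. If $m_2=0$, then $3\mid w+m-1$, so $\lfloor U(c^*)\rfloor-1=f$. If $m_2>0$, then $m=2$ and $U(c^*)$ is an integer greater than $f_0$, so $U(c^*)-1\ge\lfloor f_0\rfloor\ge f$.
\end{proof}

\subsection{Packing a bounded core}

We use the classical maximum triangle packings of $K_v$~\cite{Schonheim}; see also~\cite[Chapter~4]{LR}. Their uncovered edges form the empty graph if $v\equiv1,3\pmod6$, a $4$-cycle if $v\equiv5\pmod6$, a perfect matching if $v\equiv0,2\pmod6$, and a spanning graph with all degrees odd and $v/2+1$ edges if $v\equiv4\pmod6$. We balance degrees by switching along alternating paths, a technique used by Andersen, Hilton and Mendelsohn~\cite{AHM}.

\begin{lemma}\label{lem:small}
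Let $0\le d\le t-2$. Let $\rho\equiv\binom t2+td\pmod3$, where $\rho\in\{0,2,4\}$ if $t-d$ is odd and $t/2\le\rho<t/2+3$ if $t-d$ is even. Then $K_t$ contains $(\binom t2+td-\rho)/3$ edge-disjoint triangles and single edges such that each vertex meets at most $d$ of the single edges.
\end{lemma}

\begin{proof}
If $d\le1$, a maximum packing of $K_{t+d}$ leaves exactly $\rho$ edges. Deleting the extra vertex when $d=1$ gives the result. So assume $d\ge2$, and hence $t\ge4$.

Let $a=0$ if $t-d$ is odd and $a=t-\rho$ otherwise, so $0\le a\le t/2$. Put $y=\rho-a$. Then $0\le y\le5$ and $td-y$ is even. The number
\[
 T=\frac{\binom t2+td-\rho}3-\frac{td-y}2
\]
is a nonnegative integer, since $6T=t(t-1-d)+y$ for odd $t-d$ and $6T=t(t-2-d)+2y$ for even $t-d$. We first find $T$ edge-disjoint triangles that avoid the edges of a matching of size $a$.

If $t-d$ is odd, then $6T\le t(t-3)+4$. A maximum packing of $K_t$ has at least $t(t-3)/6$ triangles, and hence at least $T$. If $t-d$ is even, take a maximum packing of $K_{t+1}$ and delete a vertex meeting at most one uncovered edge. Its triangles become a matching of size $\lfloor t/2\rfloor$. Let $T'$ count the other triangles. For odd $t$ we have $d\ge3$ and $6T\le t(t-5)+10\le t(t-3)\le6T'$. For even $t\ge6$ we have $6T\le t(t-4)+8\le t(t-2)-4\le6T'+4$. For $t=4$ we have $T=0$. Thus $T\le T'$ in all cases.

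Color red the $(td-y)/2$ edges outside the $T$ triangles and the matching of size $a$. At most $y$ vertices have red degree not congruent to $d$ modulo $2$: there are none if $t-d$ is odd, and otherwise they are the $t-2a=y$ unmatched vertices.

Suppose that the red degree of $v$ exceeds that of $u$ by at least three. Form an auxiliary multigraph on the edges $ux,vx$ with $x\notin\{u,v\}$. Link $ux$ to $vx$, and link two edges whenever they lie in one of our triangles. The components are paths and cycles, and red edges occur only at ends of paths. Interchanging $u$ and $v$ on a path preserves edge-disjointness, the numbers of triangles and red edges, and all other red degrees.

On each path, the number of red edges at $v$ minus the number at $u$ is at most two. These differences sum to at least three, so some one or two paths have total difference exactly two. Switching them moves two units of red degree from $v$ to $u$. This preserves all parities and lowers the sum of the squared red degrees.

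We may therefore assume that red degrees differ by at most two. If one of them exceeded $d$, all would be at least $d-1$, and those congruent to $d$ would be at least $d$. Their sum would then exceed $td-y$, a contradiction. The red edges are the required single edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Denote the right side of the theorem by $L(t)$. It is nonnegative and nondecreasing in $t$. We first show that $L(t)=\max_b\{\kappa(t,b)-f(t,b,0)\}$. Put $d=b_2-b_1$, so that $t-3d\equiv n\pmod2$.

For even $n$ we have
\[
 \Lambda=\frac{2t^2-3t}{18}-\frac{(t-3d)^2}{36},\qquad\kappa-f=\lceil\Lambda\rceil.
\]
The least value of $|t-3d|$ is $0$ if $3\mid t$ and $2$ otherwise. In the first case the maximum of $\Lambda$ lies in $\frac12\mathbb Z$, so subtracting $1/9$ does not change its ceiling. Both cases give $\lceil(2t^2-3t-2)/18\rceil=L(t)$.

For odd $n$ we have
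\[
 \Lambda=\frac{(2t-3)^2-(t-3d)^2}{36}.
\]
Writing $t-d-1=2\alpha$, we find that $3\Lambda=\alpha(\alpha-1+2d)$ is even. Also $3(\kappa-f)-3\Lambda=w-3f\in\{0,2,4\}$. Hence $\kappa-f=2\lceil\Lambda/2\rceil$. The maximum of $\Lambda$ is $t(t-3)/9$ if $3\mid t$ and $(t(t-3)+2)/9$ otherwise. Since $\Lambda/2\in\frac13\mathbb Z$, both cases give $L(t)$.

For $t\ge1$, equation~\eqref{eq:kappa} gives $\kappa(t,b)\le\lfloor tn/2\rfloor\le k$. We showed in Section~\ref{sec:upper} that $\nu_3(J(t,b))\le f(t,b,0)$, so $k-\phi_3(n,k)\ge L(t)$. For $t=0$ this inequality is trivial.

For the reverse inequality we may assume $k\ge1$. Apply Section~\ref{sec:compare} to an extremal graph $G$, obtaining a join $J(t',b)$. The parameter $s$ is bounded in terms of $t$. For large $D$, Claim~\ref{clm:rough} therefore gives $t'\le t$. Start a scheme with $b_1$ singletons at each core vertex.

If $d=b_2-b_1\ge t'-1$, add every core edge with label $\{2\}$. Lemma~\ref{lem:extend} and~\eqref{eq:square} give $\ell(G)\le\eta<1$, so $\ell(G)=0$. Otherwise apply Lemma~\ref{lem:small} to the core with $\rho=w-3f(t',b,0)$, where $w=\binom{t'}2+t'd+3t'b_1$. Label the triangles by $\varnothing$ and the single edges by $\{2\}$. The scheme has size $f(t',b,0)$, and Lemma~\ref{lem:extend} yields
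\[
 k-\phi_3(n,k)=\ell(G)\le\kappa(t',b)-f(t',b,0)\le L(t')\le L(t).\qedhere
\]
\end{proof}

\end{document}
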